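\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\pG}{\mathbb{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bb}{\beta_{SNR}}
\newcommand{\bc}{\beta_{S}}

\title[Universality in rank-one matrix estimation]{Rank-one matrix estimation with mismatched prior and noise: a necessary and sufficient condition for universality}
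\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guionnet, Ko, Krzakala and Zdeborov\'a proved an almost sure large deviation principle for the overlaps in mismatched rank-one matrix estimation when the likelihood is smooth. We show that the large deviations are those of their Gaussian model, for all bounded product priors, if and only if the Bernstein--von Mises theorem holds for the scalar problem of estimating one coordinate when the others are known. No smoothness or moment assumption is made. For a correctly specified channel the condition is local asymptotic normality. More generally, the limit of the scalar posterior, Gaussian or not, is a complete invariant for the large deviations of the high-dimensional posterior.
\end{abstract}

\maketitle

\section{Introduction}

In rank-one matrix estimation one observes independent variables $Y_{ij}$, $1\le i<j\le N$, whose laws depend on a hidden vector $\bx^0\in\R^N$ through the products $x_i^0x_j^0$. The task is to recover $\bx^0$. Sparse PCA, community detection and synchronization are all of this form. A statistician who does not know the laws of the signal and of the noise works with a posterior built from a guessed prior and a guessed likelihood. The quality of this posterior is measured by the overlap between its samples and $\bx^0$.

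Lesieur, Krzakala and Zdeborov\'a \cite{LKZ} predicted that the noise matters only through its Fisher information. In the Bayes-optimal case this was proved for the mutual information of smooth channels \cite{KXZ} and of block models with diverging degree \cite{DAM,LM}. Guionnet, Ko, Krzakala and Zdeborov\'a \cite{GKKZ} treated the mismatched case. They obtained a Parisi formula and an almost sure large deviation principle for a Gaussian model with three parameters, and they transferred both to other channels. The transfer expands the likelihood to third order with bounded derivatives. It does not cover the $\ell^1$ loss, for example, and it leaves open which problems belong to the Gaussian class. We answer this question by looking at a scalar problem, the estimation of one coordinate when all the others are known.

Our results are the following.
\begin{itemize}
\item Theorem~\ref{thm:class} identifies the universality classes. Suppose that the scalar posterior of one model has a limit in law. Then any other model has the same large deviations, for all bounded product priors, if and only if its scalar posterior has the same limit. The limit may be Gaussian, Poissonian or heavy-tailed.
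\item Theorem~\ref{thm:ldp} proves the almost sure large deviation principle of \cite{GKKZ} for every model whose scalar posterior satisfies the Bernstein--von Mises theorem. This condition replaces the regularity and consistency hypotheses of \cite{GKKZ}, and it is necessary by Theorem~\ref{thm:class}.
\item Corollary~\ref{cor:classical} expresses the condition in classical terms. For a correctly specified channel it is local asymptotic normality. For a convex loss it is a finite-dimensional central limit theorem.
\end{itemize}

Several works have extended \cite{GKKZ}. Grant, Jagannath and Ko \cite{GJK} studied zero temperature, and smooth likelihoods whose score is not centered. Chen and Issa \cite{CI} proved the large deviation principle for Gaussian convex vector spin glasses with a general Mattis interaction. The closest results are the Gaussian comparison theorems of Zou and Reeves, for the free energy \cite{ZR1} and for posterior observables \cite{ZR2}. These allow more general channels than \cite{GKKZ}, including ones that depend on the dimension. They give sufficient conditions, which overlap with the sufficiency part of Corollary~\ref{cor:classical}. The condition in \cite{ZR1} controls three moments of the score and the expected supremum of a remainder, and heavy tails are left open there. For pure spin glasses, universality of the free energy is known for couplings with light tails \cite{CH,Cha}, and related results exist for infinitely divisible and L\'evy couplings \cite{SV,JL,CKS}. To our knowledge, the necessity of the condition, its sufficiency without any integrability, and the classification of non-Gaussian mismatched models are new. The description of scalar posteriors by a limiting likelihood process goes back to Le Cam and to Ibragimov and Has'minskii \cite{IH,vdV}.

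The main difficulty is that, under our hypotheses, a few entries can dominate the free energy, which need not be integrable. One therefore cannot compare free energies and then subtract. We compare the Gibbs measures directly. We take one sample from the true measure and one from a truncated measure, and we exchange them outside a small set of sites that covers the large entries. This exchange is in the spirit of disagreement percolation \cite{vdB}. To show that the set is small, we must exclude that a Gibbs sample adapts to the data so as to meet many large entries. Lemma~\ref{lem:overfit} does this on the exponential scale by adding independent copies of each entry. Its first-moment version is akin to the sampling lemma of \cite{GW}. Once the entries are bounded, we use Lindeberg's method as in \cite{CH,Cha}.

\section{Setting and main theorems}\label{sec:setting}

A \emph{model} $\fM$ consists, for each $N$, of a Markov kernel $\pP_N(dy\mid v)$, $v\in\R$, and of a real measurable function $g_N(y,u)$ that is locally bounded in $u\in\R$ for each $y$. Given a signal $\bx^0\in\R^N$, the observations $Y_{ij}\sim\pP_N(\cdot\mid x_i^0x_j^0)$, $i<j$, are independent. Given a compactly supported prior $\pi$ on $\R^N$, the Gibbs measure is
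\[
d\pG_N(\bx)=\frac{e^{H_N(\bx)}}{Z_N}\,d\pi(\bx),\qquad H_N(\bx)=\sum_{i<j}\theta_N(Y_{ij},x_ix_j),\qquad \theta_N(y,u)=g_N(y,u)-g_N(y,0).
\]
The overlaps are $R_{1,1}=\frac1N\sum_i x_i^2$ and $R_{1,0}=\frac1N\sum_ix_ix_i^0$. We write $\mu(h)=\int h\,d\mu$. The setting of \cite{GKKZ} is that of a \emph{fixed channel}, namely
\[
\pP_N(\cdot\mid v)=\pP_\out(\cdot\mid v/\sqrt N),\qquad g_N(y,u)=g(y,u/\sqrt N).
\]
For $\bar\beta=(\beta,\bb,\bc)$, the \emph{Gaussian model} $\fM_{\bar\beta}$ is given by
\[
Y=\frac{\beta W}{\sqrt N}+\frac{\bb v}{N},\qquad g_N(y,u)=yu+\frac{\bc u^2}{2N},
\]
where $W$ is standard Gaussian. Its Hamiltonian is the one studied in \cite{GKKZ}.

\subsection{Main results}

We begin with the scalar problem. Let $Y_1,\dots,Y_N$ be independent with law $\pP_N(\cdot\mid v)$. For a compactly supported probability measure $\nu$ on $\R$, set
\[
\Lambda_N^v(u)=\sum_{k=1}^N\theta_N(Y_k,u),\qquad d\Pi_N^{v,\nu}=\frac{e^{\Lambda_N^v}\,d\nu}{\nu(e^{\Lambda_N^v})}.
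\]
This is the posterior of one coordinate when $N$ other coordinates are known to equal $1$.

\begin{defn}[Local Limit]\label{def:limit}
Let $\Lambda=(\Lambda^v)_{v\in\R}$ be a family of real, separable, measurable processes on $\R$, each continuous in probability and with $\Lambda^v(0)=0$. Assume that for every $R$ the variables $\sup_{|u|\le R}|\Lambda^v(u)|$, $|v|\le R$, are finite and tight. The model $\fM$ has \emph{local limit} $\Lambda$ if the following holds. Whenever $v_N\to v$, and $\nu_N\to\nu$ weakly with supports in a common compact set, the random measure $\Pi_N^{v_N,\nu_N}$ converges in law, for the weak topology, to $e^{\Lambda^v}\nu/\nu(e^{\Lambda^v})$.
\end{defn}

The local limit of $\fM_{\bar\beta}$ is the random parabola
\begin{equation}\label{eq:parabola}
\Lambda^v_{\bar\beta}(u)=(\beta W+\bb v)\,u+\frac{\bc}{2}u^2 .
\end{equation}
To have this local limit is thus to satisfy the Bernstein--von Mises theorem, with priors on the scale of the local parameter $u$. Local limits can be checked through two hypotheses. We write $\pP_v$ and $\E_v$ for one observation $Y\sim\pP_N(\cdot\mid v)$, and $\theta(u)=\theta_N(Y,u)$.

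\begin{hyp}[Finite-Dimensional Convergence]\label{hypA}
If $v_N\to v$ and $u_{N,j}\to u_j$ for $j\le k$, then $(\Lambda_N^{v_N}(u_{N,j}))_{j\le k}$ converges in law to $(\Lambda^v(u_j))_{j\le k}$.
\end{hyp}

\begin{hyp}[No Narrow Spikes]\label{hypB}
For every $R$ and every sequence $M_N\to\infty$,
\[
N\,\E_v\big[1\wedge\nu\big(e^{\theta}\1_{\theta>M_N}\big)\big]\to0
\]
uniformly over $|v|\le R$ and over probability measures $\nu$ on $[-R,R]$.
\end{hyp}

\begin{prop}[Criterion]\label{prop:criterion}
Let $\Lambda$ be as in Definition~\ref{def:limit}. A model has local limit $\Lambda$ if and only if Hypotheses~\ref{hypA} and~\ref{hypB} hold.
\end{prop}

We return to dimension $N$. A measurable function $f$ on $[-C,C]^N$ is called \emph{$L$-Lipschitz} if changing one coordinate changes $f$ by at most $L$. The large deviations of $\pG_N$ are encoded by
\[
\cL_N(f)=\frac1N\log\pG_N(e^f).
\]
A \emph{product prior} is a measure $\pi=\pi_1\otimes\dots\otimes\pi_N$. Primes indicate quantities attached to a second model $\fM'$, with the same signal and prior. Our main theorem is the following.

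\begin{theo}[Universality Classes]\label{thm:class}
Let $\fM'$ be a model with local limit $\Lambda$, and let $\fM$ be any model. The following are equivalent.
\begin{enumerate}
\item[(i)] $\fM$ has local limit $\Lambda$.
\item[(ii)] For all $C,L,t>0$ there is $c>0$ such that, for all large $N$,
\[
\pP\big(|\cL_N(f)-\E\cL'_N(f)|>t\big)\le e^{-cN}
\]
for every signal in $[-C,C]^N$, every product prior on $[-C,C]^N$ and every $L$-Lipschitz $f$.
\item[(iii)] For all $C>0$ and $\lambda\in\R$,
\[
\E\cL_N(\lambda NR_{1,0})-\E\cL'_N(\lambda NR_{1,0})\to0
\]
uniformly over signals in $[-C,C]^N$ and product priors on $[-C,C]^N$.
\end{enumerate}
\end{theo}

For the limit \eqref{eq:parabola} the rate function is explicit. Let $\pP_X$ and $\pP_0$ be compactly supported probability measures on $\R$. Let $\pi=\pP_X^{\otimes N}$, and let the signal consist of the first $N$ terms of an i.i.d.\ sequence with law $\pP_0$. Given $0<\zeta_0<\dots<\zeta_{r-1}<1$ and $0=q_0\le\dots\le q_r=s$, take independent centered Gaussians $z_j$ with variances $q_j-q_{j-1}$, and define
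\[
X_r=\log\int e^{\beta x\sum_{j\le r}z_j+\lambda x^2+\mu xx^0}d\pP_X(x),\qquad X_j=\frac1{\zeta_j}\log\E_{z_{j+1}}e^{\zeta_jX_{j+1}}.
\]
With $\E_0$ the average over $x^0\sim\pP_0$, set
\[
\varphi_{\bar\beta}(s,m)=\inf_{\lambda,\mu,r,\zeta,q}\Big(\E_0X_0-\lambda s-\mu m-\frac{\beta^2}4\sum_{k<r}\zeta_k(q_{k+1}^2-q_k^2)\Big)+\frac{\bb m^2}2+\frac{\bc s^2}4,
\]
and $\varphi_{\bar\beta}=-\infty$ if $s<0$. Let $I^{FP}_{\bar\beta}=\sup\varphi_{\bar\beta}-\varphi_{\bar\beta}$. We use two facts about $\fM_{\bar\beta}$, proved in \cite[Theorems 2.6 and 2.7]{GKKZ} and again in \cite{CI}. First, $\frac1N\E\log Z_N\to\sup\varphi_{\bar\beta}$. Second, almost surely, the law of $(R_{1,1},R_{1,0})$ under $\pG_N$ satisfies the large deviation principle with speed $N$ and good rate function $I^{FP}_{\bar\beta}$.

\begin{theo}[Quenched Large Deviation Principle]\label{thm:ldp}
Let $\fM$ have local limit $\Lambda_{\bar\beta}$, and let $\pP_X,\pP_0$ be compactly supported. Almost surely, the law of $(R_{1,1},R_{1,0})$ under $\pG_N$ satisfies the large deviation principle with speed $N$ and good rate function $I^{FP}_{\bar\beta}$. If in addition $\ell=\log\nu(e^\theta)$ satisfies, for every $R$,
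\begin{equation}\label{eq:UI}
\lim_{J\to\infty}\limsup_{N\to\infty}\ \sup_{|v|\le R,\ \nu([-R,R])=1}N\,\E_v\big[|\ell|\1_{|\ell|>J}\big]=0,
\end{equation}
then $\frac1N\E\log Z_N\to\sup\varphi_{\bar\beta}$.
\end{theo}

The observations for different $N$ may be coupled in any way. Some condition such as \eqref{eq:UI} is needed for the free energy. Indeed, adding $e^N$ with probability $N^{-3}$ to each entry of $\fM_{\bar\beta}$ preserves the local limit, but makes the free energy diverge for Ising spins.

Recall that a fixed channel with densities $p(y\mid w)$ is \emph{differentiable in quadratic mean} at $0$, with score $\dot\ell$, if
\[
\sqrt{p(\cdot\mid w)}=(1+w\dot\ell/2)\sqrt{p(\cdot\mid0)}+o(w)\quad\text{in }L^2.
\]
Its Fisher information is the second moment of $\dot\ell$ under $\pP_\out(\cdot\mid0)$.

\begin{coro}[Classical Conditions]\label{cor:classical}
\leavevmode
\begin{enumerate}
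\item[(a)] Suppose that $e^{g_N(\cdot,v)}$ is the density of $\pP_N(\cdot\mid v)$ with respect to a measure not depending on $v$. Let $\bar\beta=(\sqrt I,I,-I)$. Then $\fM$ has local limit $\Lambda_{\bar\beta}$ if and only if the channel is locally asymptotically normal, that is, Hypothesis~\ref{hypA} holds for $v_N=0$ with $\Lambda^0(u)=\sqrt I\,Wu-Iu^2/2$. This is the case for a fixed channel that is differentiable in quadratic mean with Fisher information $I$.
\item[(b)] Suppose that $g_N(y,\cdot)$ is concave. Then $\fM$ has local limit $\Lambda_{\bar\beta}$ if and only if Hypothesis~\ref{hypA} holds with this limit.
\item[(c)] Consider a fixed channel, differentiable in quadratic mean with score $\dot\ell$, and let $\vartheta_w=g(Y,w)-g(Y,0)$. Suppose that under $\pP_\out(\cdot\mid0)$, as $w\to0$,
\[
\vartheta_w/w\to\dot g\ \text{ in }L^2,\qquad\E\vartheta_w=\frac{\bc}2w^2+o(w^2),\qquad\pP^*\Big(\sup_{|w'|\le|w|}\vartheta_{w'}>1\Big)=o(w^2),
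\]
where $\pP^*$ is outer probability. Then $\fM$ has local limit $\Lambda_{\bar\beta}$, with $\beta^2=\E\dot g^2$ and $\bb=\E[\dot g\dot\ell]$.
\end{enumerate}
\end{coro}

Part (c) contains the smooth setting of \cite{GKKZ}, where $\dot g=\partial_wg(Y,0)$ and the true log-likelihood has a bounded Taylor expansion. Densities that vanish are treated in Remark~\ref{rem:zero}.

\begin{rem}[Scope]
The priors in Theorem~\ref{thm:class} may vary from site to site. The proof of necessity uses this freedom, and we do not claim that i.i.d.\ priors alone detect the local limit. For limits other than \eqref{eq:parabola}, the theorem compares models but does not assert that $\E\cL_N(f)$ converges. Finally, the prior has to be bounded in any result of this form: changing $g_N$ on $\{|u|>R_N\}$, with $R_N\to\infty$, preserves the local limit but can drive $R_{1,1}$ to infinity under an unbounded prior.
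\end{rem}

\subsection{Examples}

\subsubsection{Least Absolute Deviations}
Let $Y=\xi+v/\sqrt N$, where $\xi$ has median zero and a density $p$ with finite Fisher information, such as the Laplace or Cauchy density. Take $g(y,w)=-|y-w|$. Corollary~\ref{cor:classical}(c) applies with $\dot g=\operatorname{sgn}Y$ and gives $\bar\beta=(1,2p(0),-2p(0))$.

\subsubsection{Least Squares and Heavy Tails}
Let $Y=\xi+v/\sqrt N$ and $g(y,w)=-(y-w)^2/2$. Then $\Lambda_N^v(u)=u(N^{-1/2}\sum_k\xi_k+v)-u^2/2$. By the central limit theorem and its converse, the model is in a Gaussian class exactly when $\E\xi=0$ and $\E\xi^2<\infty$. No density is needed.

Next let $Y=N^{-1/\alpha}\xi+v/N$ and $g_N(y,u)=yu-u^2/(2N)$, where $N^{-1/\alpha}\sum_k\xi_k$ converges to a stable variable $S$. The local limit is $u(S+v)-u^2/2$. Thus the large deviations depend on the noise only through the law of $S$, even when $\xi$ has no mean.

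\subsubsection{Block Models}
Let $Y$ be Bernoulli with parameter $\min(d_Ne^{v/\sqrt{d_N}}/N,1/2)$, and use the true likelihood. If $d_N\to\infty$ and $d_N=o(N)$, the channel is locally asymptotically normal with $I=1$. If $d_N\to d\in(0,\infty)$, the local limit is $uP/\sqrt d-d(e^{u/\sqrt d}-1)$, where $P$ is Poisson with mean $de^{v/\sqrt d}$. The model is then in no Gaussian class.

\subsubsection{Cube Root Asymptotics}
Let $Y=\xi+N^{-1/3}v$, where $\xi$ has a symmetric $C^1$ density $p$ with $p(1)>0$. Take $g_N(y,u)=N^{-1/3}\1\{|y-N^{-1/3}u|\le1\}$. Hypothesis~\ref{hypB} is trivial, and the Lindeberg--Feller theorem gives the local limit
\[
\sqrt{2p(1)}\,B(u)+p'(1)(u^2-2uv),
\]
where $B$ is a two-sided Brownian motion, as in \cite{KP}. The large deviations depend on the noise only through $p(1)$ and $p'(1)$, and differ from those of every $\fM_{\bar\beta}$.

\subsubsection{Narrow Spikes}
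Attach to each observation of $\fM_{\bar\beta}$ an independent uniform variable $T\in[1,2]$, and add $3(\log N)\1\{|u-T|\le N^{-2}\}$ to $g_N$. Hypothesis~\ref{hypA} still holds, but Hypothesis~\ref{hypB} fails for the uniform measure on $[1,2]$. So finite-dimensional convergence alone does not imply universality.

\subsubsection{Outline of the Paper}
Section~\ref{sec:scalar} studies the scalar problem and proves Proposition~\ref{prop:criterion}. Section~\ref{sec:univ} proves (i)$\Rightarrow$(ii) in Theorem~\ref{thm:class}. The implication (ii)$\Rightarrow$(iii) is immediate, because $\lambda NR_{1,0}$ is Lipschitz and $|\cL_N(\lambda NR_{1,0})|\le|\lambda|C^2$. Section~\ref{sec:converse} proves (iii)$\Rightarrow$(i). Theorem~\ref{thm:ldp} and Corollary~\ref{cor:classical} are derived in Section~\ref{sec:final}.

\section{The Scalar Problem}\label{sec:scalar}

Throughout, $R$ is fixed, and suprema are over $|u|,|u'|,|v|\le R$ and probability measures $\nu$ on $[-R,R]$. Constants may depend on $R$ and on the model. For $M\ge1$, let $\chi_M$ be a smooth odd nondecreasing function with bounded derivatives, such that $\chi_M(t)=t$ for $|t|\le M$ and $|\chi_M(t)|\le\min(|t|,M+1)$. We put $\theta^M=\chi_M(\theta)$. A superscript $M$ on any quantity means that $\theta$ is replaced by $\theta^M$.

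We use the classical criterion for i.i.d.\ arrays \cite[Chapter 15]{Kal} in the following form. Let $\xi_{N,1},\dots,\xi_{N,N}$ be i.i.d.\ in $\R^k$. Their sum converges in law to $\xi$ if and only if $\xi$ is infinitely divisible and
\begin{equation}\label{eq:generator}
N\,\E F(\xi_{N,1})\to(\mathcal A F)(0)\qquad\text{for all }F\in C_b^2(\R^k)\text{ with }F(0)=0,
\end{equation}
where $\mathcal A$ is the generator of the L\'evy process whose law at time one is that of $\xi$. In that case $N\pP(|\xi_{N,1}|>M_N)\to0$ for every $M_N\to\infty$. If $\xi$ is Gaussian or constant, then $N\pP(|\xi_{N,1}|>1)\to0$.

We apply this along convergent subsequences of the parameters. Hypothesis~\ref{hypA} then gives
\begin{gather}
\sup N\big(|\E_v\theta^M(u)|+\E_v\theta^M(u)^2\big)\le C_M,\qquad
\lim_{M\to\infty}\limsup_{N\to\infty}\ \sup N\pP_v(|\theta(u)|>M)=0,\label{eq:moments}\\
\sup_{v,\ |u-u'|\le\epsilon_N}N\pP_v\big(|\theta(u)-\theta(u')|>1\big)\to0\qquad\text{whenever }\epsilon_N\to0.\label{eq:cont}
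\end{gather}
Let $\Lambda_{N,n}$ be the sum of the first $n\le N$ terms of $\Lambda_N^v$. By \eqref{eq:moments} and Taylor's formula,
\begin{equation}\label{eq:expmom}
\E e^{\lambda\Lambda^M_{N,n}(u)}\le C_{M,\lambda}\qquad(\lambda\in\R).
\end{equation}
It also follows that $\Lambda_{N,n}(u)$ is tight as $N\to\infty$, uniformly in $n,u,v$.

\begin{lem}[Exceptional Observations]\label{lem:exceptional}
Assume Hypotheses~\ref{hypA} and~\ref{hypB}. For all large $M$ there are measurable sets $E_N^M$ and numbers $\kappa(M)$, with $\kappa(M)\to0$ as $M\to\infty$, such that
\begin{gather}
\limsup_{N\to\infty}\ \sup N\pP_v(Y\in E_N^M)\le\kappa(M),\label{eq:exc1}\\
\lim_{N\to\infty}\ \sup N\,\E_v\big[\1_{Y\notin E_N^M}\big(1\wedge\nu(e^{\theta_+}\1_{|\theta|>M})\big)\big]=0.\label{eq:exc2}
\end{gather}
\end{lem}

\begin{proof}
For a finite set $U\subset[-R,R]$, let $E(U)=\{y:\max_{u\in U}|\theta_N(y,u)|>M-1\}$. Put $\xi_k=(\theta_N(Y_k,u))_{u\in U}$, with the maximum norm, and let $(\xi_k')$ be an independent copy. For large $N$ we have $\pP(\|\xi_1'\|\le1)\ge1/2$. L\'evy's inequality for symmetric summands therefore gives
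\[
1-e^{-N\pP_v(E(U))/2}\le\pP\big(\max_k\|\xi_k-\xi_k'\|>M-2\big)\le4\,\pP\Big(\Big\|\sum_k\xi_k\Big\|>\frac M2-1\Big).
\]
By Hypothesis~\ref{hypA}, the right side is asymptotically at most $4\sup_v\pP(\sup_u|\Lambda^v(u)|\ge M/2-1)$, uniformly in $v$. This bound does not depend on $U$ and vanishes as $M\to\infty$. Hence \eqref{eq:exc1} holds for each $E(U)$, with a common $\kappa(M)\to0$. By a diagonal argument it holds for $E_N^M=E(U_N)$, where the $U_N$ are nets whose mesh tends to zero slowly.

By \eqref{eq:cont},
\begin{equation}\label{eq:delta}
\delta_N:=\sup N\pP_v\big(Y\notin E_N^M,\ |\theta(u)|>M\big)\to0 .
\end{equation}
Choose $M_N\to\infty$ with $e^{M_N}\delta_N\to0$. Since $e^{\theta_+}\1_{|\theta|>M}\le e^\theta\1_{\theta>M_N}+e^{M_N}\1_{|\theta|>M}$, the bound \eqref{eq:exc2} follows from Hypothesis~\ref{hypB}.
\end{proof}

We record two consequences. We have $|\nu(e^\theta)/\nu(e^{\theta^M})-1|\le e^{M+1}\nu(e^{\theta_+}\1_{|\theta|>M})$, and $1\wedge|\log(1+z)|\le2(1\wedge|z|)$ for $z>-1$. Hence
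\begin{equation}\label{eq:onestep}
\limsup_{N\to\infty}\ \sup N\,\E_v\big[1\wedge|\log\nu(e^\theta)-\log\nu(e^{\theta^M})|\big]\le\kappa(M).
\end{equation}
Now truncate the terms of $\Lambda_{N,n}$ one at a time. At each step, apply \eqref{eq:onestep} to the posterior given the other observations. This gives
\begin{equation}\label{eq:manysteps}
\limsup_{N\to\infty}\ \sup_{n\le N,\,v,\,\nu}\E\big[1\wedge|\log\nu(e^{\Lambda_{N,n}})-\log\nu(e^{\Lambda^M_{N,n}})|\big]\le\kappa(M).
\end{equation}
With \eqref{eq:expmom} and the inequalities of Markov and Jensen, we deduce
\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\limsup_{N\to\infty}\ \sup_{n\le N,\,v,\,\nu}\pP\big(|\log\nu(e^{\Lambda_{N,n}})|>K\big)=0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We consider sequences $v_N\to v$ and $\nu_N\to\nu$, and we drop $v_N$ and $v$ from the notation.

\emph{Sufficiency.} Fix $K$. By Hypothesis~\ref{hypA}, the functions $\E\prod_{j\le k}e^{\Lambda_N(u_j)\wedge K}$ converge uniformly on compact sets to continuous limits. So all moments of $\nu_N(he^{\Lambda_N\wedge K})$ converge, for every continuous $h$. Hence $e^{\Lambda_N\wedge K}\nu_N$ converges in law to $e^{\Lambda\wedge K}\nu$. The latter equals $e^\Lambda\nu$ with probability tending to one as $K\to\infty$. It remains to show that $\nu_N(e^{\Lambda_N})-\nu_N(e^{\Lambda_N\wedge K})\ge0$ tends to zero in probability as $N\to\infty$ and then $K\to\infty$.

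By \eqref{eq:manysteps} and \eqref{eq:tight}, $\nu_N(e^{\Lambda_N})$ is close in probability to $\nu_N(e^{\Lambda_N^M})$ when $M$ is large. Moreover
\[
\nu_N(e^{\Lambda_N^M})-\nu_N(e^{\Lambda_N\wedge K})\le\nu_N\big(e^{\Lambda_N^M}\1\{\Lambda_N^M>K\text{ or }\Lambda_N^M\ne\Lambda_N\}\big).
\]
The event that no $Y_k$ lies in $E_N^M$ has probability at least $1-\kappa(M)-o(1)$. On this event the right side has expectation at most $C_M(e^{-K}+\sqrt{\delta_N})$, by \eqref{eq:expmom}, \eqref{eq:delta} and the Cauchy--Schwarz inequality. Let $N$, then $K$, then $M$ tend to infinity.

\emph{Necessity of Hypothesis~\ref{hypA}.} If $0,u_1,\dots,u_k$ are distinct, take the uniform prior on $0,u_{N,1},\dots,u_{N,k}$ and consider the ratios of the posterior masses. In general, choose $u_j'\ne u_j$ near $u_j$ such that $0,u_1',\dots,u_k'$ are distinct. Two-point priors show that $\Lambda_N(u_{N,j})-\Lambda_N(u_j')$ converges in law to $\Lambda(u_j)-\Lambda(u_j')$. This is small in probability as $u_j'\to u_j$, and the claim follows.

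\emph{Necessity of Hypothesis~\ref{hypB}.} Write $\theta_k=\theta_N(Y_k,\cdot)$, $b_k=e^{\theta_k}\1_{\theta_k>M_N}$ and $X_k=1\wedge\nu_N(b_k)$. If the hypothesis fails, then along a subsequence we may assume that $v_N\to v$, $\nu_N\to\nu$ and $\gamma_N:=N\E X_1\ge\gamma>0$.

Let $D_N=\Lambda_N-\Lambda_N(R+1)$ and $D=\Lambda-\Lambda(R+1)$. The prior $\frac12(\nu_N+\delta_{R+1})$ shows that $\nu_N(e^{D_N})$ converges in law to $\nu(e^D)$. As above, $\nu_N(e^{D_N\wedge K})$ converges in law to $\nu(e^{D\wedge K})$. Therefore
\[
\lim_{K\to\infty}\lim_{N\to\infty}\E\big[e^{-\nu_N(e^{D_N\wedge K})}-e^{-\nu_N(e^{D_N})}\big]=0.
\]
The integrand is nonnegative and $\nu_N(e^{D_N})$ is tight. So $\nu_N(e^{D_N}-e^{D_N\wedge K})\to0$ in probability in the same double limit. Since $\Lambda_N(R+1)$ is tight,
\begin{equation}\label{eq:vitali}
\nu_N\big(e^{\Lambda_N}\1_{\Lambda_N>M_N/2}\big)\to0\quad\text{in probability.}
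\end{equation}

Let $A_k(u)$ be the event that $\max_{l\ne k}\theta_l(u)\le M_N$ and $\sum_{l\ne k}\theta_l(u)\ge-K$. It is independent of $Y_k$. For a fixed large $K$ and all large $N$, it has probability at least $1/2$ for every $u$. For each $u$, at most one of the $b_k\1_{A_k}$ is nonzero. Thus, once $M_N>2K$,
\[
S_N:=\sum_k1\wedge\nu_N(b_k\1_{A_k})\le e^K\nu_N\big(e^{\Lambda_N}\1_{\Lambda_N>M_N/2}\big).
\]
The $k$-th term of $S_N$ lies between $X_k\nu_N(b_k\1_{A_k})/\nu_N(b_k)$ and $X_k$, with $0/0=0$. Hence $\E S_N\ge\gamma_N/2$ and $\E S_N^2\le\gamma_N+\gamma_N^2$. The Paley--Zygmund inequality gives $\pP(S_N\ge\gamma/4)\ge\gamma/(16+16\gamma)$, which contradicts \eqref{eq:vitali}.
\end{proof}

\section{Universality}\label{sec:univ}

In this section we prove (i)$\Rightarrow$(ii). By Proposition~\ref{prop:criterion}, both models satisfy Hypotheses~\ref{hypA} and~\ref{hypB}. We take $R=C^2$. All estimates are uniform in the signal, the product prior and the $L$-Lipschitz function $f$. For an edge $e=ij$ we write $x_e=x_ix_j$ and $\theta_e=\theta_N(Y_e,\cdot)$. We also set $Z(f)=\pi(e^{H_N+f})$.

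\subsection{Gibbs Samples Do Not Overfit}

Consider a Gibbs measure whose weights are close to one in probability. The next lemma shows that, as far as exponential moments are concerned, its samples behave as if they were independent of the disorder. The exceptional values of the weights may be arbitrarily large or small.

\begin{lem}[No Overfitting]\label{lem:overfit}
Let $(\Omega,\rho)$ be a probability space and $(Y_e)$ a finite family of independent variables. Let $\psi_e(\omega)=\psi_e(Y_e,\omega)$ be measurable and, for each value of $Y_e$, bounded away from $0$ and $\infty$. Assume that
\[
\E\big[1\wedge\mu(|\psi_e-1|)\big]\le p<1/8
\]
for every $e$ and every probability measure $\mu$ on $\Omega$. Let $Q_0$ be the probability measure proportional to $\prod_e\psi_e\cdot\rho$. Let $m$ be a positive integer, and let $\phi_e(\omega)=\phi_e(Y_e,\omega)\in[0,m]$ be measurable with $\sup_\omega\E\phi_e(\omega)\le a_e$, where $a_e\ge1$. Then
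\[
\E\,Q_0\Big(\prod_e\phi_e\Big)\le\prod_e\frac{a_e+4mp}{(1-8p)^m}.
\]
\end{lem}

\begin{proof}
Let $\Psi_e=\psi_e^1\cdots\psi_e^m$ be a product of $m$ independent copies of $\psi_e$. We drop the index $e$, and we claim that for every $\omega$ and $\mu$,
\begin{equation}\label{eq:oneedge}
\E\frac{\psi(\omega)\phi(\omega)}{\mu(\psi)}\le\frac{a+4mp}{(1-8p)^m}\ \E\frac{\Psi(\omega)}{\mu(\Psi)}.
\end{equation}
Put $r=\psi(\omega)/\mu(\psi)$ and $D=|\psi(\omega)-1|+\mu(|\psi-1|)$. If $D\le1/2$, then $|r-1|\le2D$. So $1\wedge|r-1|\le2(1\wedge D)$ in all cases. Applying the hypothesis to $\delta_\omega$ and to $\mu$, we get
\begin{equation}\label{eq:ratio}
\E[1\wedge|r-1|]\le4p .
\end{equation}
In particular $\pP(r>2)\le4p$. Let $T=\E[r\1_{r>2}]\in[0,\infty]$. Since $r\phi\le\phi+m(1\wedge|r-1|)+mr\1_{r>2}$,
\[
\E[r\phi]\le a+4mp+mT\le(a+4mp)(1+mT).
\]

For the right side of \eqref{eq:oneedge}, write $\Psi(\omega)/\mu(\Psi)=r_1\cdots r_m$. Here $r_l=\psi^l(\omega)/\mu_{l-1}(\psi^l)$, and $\mu_l$ is the probability measure proportional to $\psi^1\cdots\psi^l\mu$. Let $A_l=\{\psi^l(\omega)>2\mu(\psi^l)\}$. Applying \eqref{eq:ratio} to $\mu_{l-1}$ and to $\mu$ gives
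\[
\E\big[r_l\1_{A_l^c}\mid\psi^1,\dots,\psi^{l-1}\big]\ge\E\big[1\wedge r_l\mid\psi^1,\dots,\psi^{l-1}\big]-\pP(A_l)\ge1-8p .
\]
So the event that no $A_l$ occurs contributes at least $(1-8p)^m$ to $\E[r_1\cdots r_m]$. The event that only $A_1$ occurs contributes at least $T(1-8p)^{m-1}$. Since $\Psi(\omega)/\mu(\Psi)$ is symmetric in the copies, the same is true of the event that only $A_l$ occurs, for each $l$. Therefore $\E[\Psi(\omega)/\mu(\Psi)]\ge(1-8p)^m(1+mT)$, which proves \eqref{eq:oneedge}.

For a set $S$ of indices, let
\[
\Phi(S)=\E\,\frac{\rho\big(\prod_{e\in S}\Psi_e\prod_{e\notin S}\psi_e\phi_e\big)}{\rho\big(\prod_{e\in S}\Psi_e\prod_{e\notin S}\psi_e\big)}.
\]
Let $e\notin S$, and condition on the variables attached to the other indices. Apply \eqref{eq:oneedge} for each $\omega$ in the numerator, with $\mu$ the normalized measure in the denominator without its factor $e$. This gives $\Phi(S)\le(a_e+4mp)(1-8p)^{-m}\Phi(S\cup\{e\})$. The lemma follows, because $\Phi(\emptyset)$ is its left side and $\Phi=1$ on the full set of indices.
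\end{proof}

\subsection{Removing the Large Entries}

\begin{prop}[Truncation]\label{prop:trunc}
Let $C,L,t>0$. For every sufficiently large $M$ there is $c>0$ such that, for all large $N$,
\[
\pP\big(|\cL_N(f)-\cL_N^M(f)|>4t\big)\le e^{-cN}.
\]
\end{prop}

\begin{proof}
Let $(f_1,f_2)$ be $(f,0)$ or $(0,f)$. Let $Q$ be the probability measure on pairs $\omega=(\bx,\bz)$ proportional to
\[
\exp\big(H_N(\bx)+f_1(\bx)+H_N^M(\bz)+f_2(\bz)\big)\,d\pi(\bx)\,d\pi(\bz).
\]
We call an edge $e$ \emph{$J$-ordinary} if $Y_e\notin E_N^J$. The \emph{four products} of $e=ij$ are $x_ix_j$, $z_iz_j$, $x_iz_j$ and $z_ix_j$.

\emph{Step 1: an exponential bound under $Q$.} Let $J\le M$ be a level covered by Lemma~\ref{lem:exceptional}. Let $\phi_e(Y_e,\omega)\in[0,m]$, with $m$ independent of $N$. Assume that $\sup_\omega\E[\phi_e\mid Y_e\notin E_N^J]\le a_e$, with $a_e\ge1$. We claim that for all $N$ beyond a threshold depending on $J,M,m$, and for all $s$,
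\begin{equation}\label{eq:key}
\E\,Q\Big(\prod_{e\ J\text{-ordinary}}\phi_e\ge e^s\Big)\le e^{A_JN}\Big(e^{-s}\prod_ea_e\Big)^{1/4},
\end{equation}
where $A_J$ does not depend on $M$ or $m$.

Condition on the set of edges that are not $J$-ordinary and on their observations. Absorb their weights, together with $e^{f_1+f_2}$, into a probability measure $\rho$ on pairs. The remaining $Y_e$ are independent, each conditioned on an event of probability at least $1/2$. Factor the weight of such an edge as
\[
e^{\theta_e(x_e)+\theta_e^M(z_e)}=\psi_e\,e^{U_e},\qquad U_e=\theta_e^J(x_e)+\theta_e^J(z_e).
\]
Then
\[
|\psi_e-1|\le e^{2M+2}\big(e^{\theta_e(x_e)_+}\1_{|\theta_e(x_e)|>J}+\1_{|\theta_e(z_e)|>J}\big).
\]
By \eqref{eq:exc2}, Lemma~\ref{lem:overfit} applies with $p=o(1/N)$. There are fewer than $N^2$ edges, so for fixed $m$ its bound is at most $e^{o(N)}\prod_ea_e$. By \eqref{eq:moments} and \eqref{eq:exc1},
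\begin{equation}\label{eq:condmom}
\big|\E[\theta_e^J(u)\mid Y_e\notin E_N^J]\big|+\E[\theta_e^J(u)^2\mid Y_e\notin E_N^J]\le C_J/N .
\end{equation}
Let $U$ be the sum of the $U_e$ over the $J$-ordinary edges. By \eqref{eq:condmom}, Taylor's formula and the lemma, $\E Q_0(e^{2U})$ and $\E Q_0(e^{-U})$ are at most $e^{C_J'N}$.

We have $Q=e^UQ_0/Q_0(e^U)$. For any set $\mathcal B$ of pairs, the inequalities of Cauchy--Schwarz and Jensen give
\[
Q(\mathcal B)\le Q(\mathcal B)^{1/2}\le Q_0(\mathcal B)^{1/4}\,Q_0(e^{2U})^{1/4}\,Q_0(e^{-U})^{1/2}.
\]
Take for $\mathcal B$ the set in \eqref{eq:key}. Markov's inequality and the lemma give $\E Q_0(\mathcal B)\le e^{o(N)-s}\prod_ea_e$. H\"older's inequality with exponents $4,4,2$ now proves \eqref{eq:key}.

\emph{Step 2: the boundary of a small set.} Fix $K$ with $\kappa(K)<1/10$, and let $M\ge K$. For a set $B$ of sites, let $\Delta_B(\omega)$ be the sum of
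\[
d_e=\theta_e^K(x_ix_j)+\theta_e^K(z_iz_j)-\theta_e^K(x_iz_j)-\theta_e^K(z_ix_j)
\]
over the $K$-ordinary edges $e=ij$ with exactly one endpoint in $B$. Let $\lambda=4(A_K+3)/t$. Apply \eqref{eq:key} with $J=K$ and $s=\lambda tN$, taking $\phi_e=e^{\lambda d_e}$ on the edges leaving $B$ and $\phi_e=1$ elsewhere. If $|B|\le\eta N$, then \eqref{eq:condmom} allows $\prod_ea_e\le e^{C_{K,\lambda}\eta N}$.

Fix $\eta>0$ so small that $C_{K,\lambda}\eta\le4$, that $2L\eta\le t$, and that there are at most $e^{tN}$ sets of size at most $\eta N$. This choice does not depend on $M$. We obtain $\E Q(\Delta_B\ge tN)\le e^{-2N}$ for each such $B$. Hence
\begin{equation}\label{eq:bad1}
\E\,Q\big(\Delta_B\ge tN\text{ for some $B$ with }|B|\le\eta N\big)\le e^{-N}.
\end{equation}

\emph{Step 3: covering the large entries.} Let $\Gamma$ be the graph of the edges that are not $K$-ordinary. Its edges are present independently, with probabilities at most $1/(10N)$. For a set $S$ of sites, let $\bar S$ be the union of the components of $\Gamma$ that meet $S$. Put $n=\lfloor\eta N\rfloor$, and suppose that $|S|\le n/2$. Explore $\bar S$ one site at a time. If $|\bar S|>n$, the first $n$ sites explored reveal more than $n/2$ new sites. Thus
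\[
\pP(|\bar S|>n)\le\pP\big(\mathrm{Bin}(nN,\tfrac1{10N})\ge n/2\big)\le e^{-n/2+(e-1)n/10}\le e^{-n/4}.
\]
Fix $\sigma\in(0,\eta/20)$ so small that there are at most $e^{\eta N/8}$ sets of size at most $6\sigma N$. With probability at least $1-e^{-\eta N/9}$,
\begin{equation}\label{eq:closure}
|\bar S|\le\eta N\quad\text{for every $S$ with }|S|\le6\sigma N .
\end{equation}

Now take any $M\ge K$ with $\kappa(M)<\sigma$. By Chernoff's bound, with probability at least $1-e^{-\sigma N/6}$,
\begin{equation}\label{eq:few}
\text{at most $\sigma N$ edges are not $M$-ordinary.}
\end{equation}
For $J\in\{K,M\}$, let $V_J(\omega)$ be the set of $J$-ordinary edges such that $|\theta_e|>J$ at one of the four products. Apply \eqref{eq:key} with $\phi_e=\exp(\lambda'\1_{e\in V_J})$ and $s=\lambda'\sigma N$, where $\lambda'=4(A_J+2)/\sigma$. By \eqref{eq:delta} we may take $a_e=1+o(1/N)$. Therefore
\begin{equation}\label{eq:bad2}
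\E\,Q\big(|V_J|\ge\sigma N\big)\le e^{-N},\qquad J\in\{K,M\}.
\end{equation}

\emph{Step 4: the exchange.} Call a pair $\omega$ \emph{good} if it lies in none of the three sets in \eqref{eq:bad1} and \eqref{eq:bad2}. By Markov's inequality, the good pairs have $Q$-measure at least $1/2$ with probability at least $1-6e^{-N}$. Assume that this holds, together with \eqref{eq:closure} and \eqref{eq:few}.

For a good pair, let $S$ consist of the endpoints of the edges that lie in $V_K\cup V_M$ or are not $M$-ordinary. Then $|S|\le6\sigma N$, so $B=\bar S$ has at most $\eta N$ sites. Exchange the two configurations outside $B$:
\[
\bx'=(\bx_B,\bz_{B^c}),\qquad\bz'=(\bz_B,\bx_{B^c}).
\]
We compute $H_N(\bx)+H_N^M(\bz)-H_N(\bx')-H_N^M(\bz')$ edge by edge.
\begin{itemize}
\item An edge inside $B$ contributes zero, since $x_e'=x_e$ and $z_e'=z_e$.
\item An edge inside $B^c$ is $M$-ordinary and not in $V_M$. So $\theta_e=\theta_e^M$ at $x_e$ and $z_e$, and the edge contributes zero.
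\item An edge leaving $B$ is $K$-ordinary and not in $V_K$. So $\theta_e=\theta_e^M=\theta_e^K$ at the four products, and the edge contributes $d_e$.
\end{itemize}
The total is $\Delta_B\le tN$. Also, $\bz'$ differs from $\bx$, and $\bx'$ differs from $\bz$, only on $B$. Since $2L\eta\le t$,
\[
H_N(\bx)+f_1(\bx)+H_N^M(\bz)+f_2(\bz)\le H_N(\bx')+f_2(\bx')+H_N^M(\bz')+f_1(\bz')+2tN.
\]
For each fixed $B$ the exchange preserves $\pi\otimes\pi$, because $\pi$ is a product measure. Integrating over the good pairs and summing over the possible sets $B$, we find
\[
\tfrac12\,Z(f_1)\,Z^M(f_2)\le e^{3tN}\,Z(f_2)\,Z^M(f_1).
\]
The two choices of $(f_1,f_2)$ give $|\cL_N(f)-\cL_N^M(f)|\le3t+N^{-1}\log2$.
\end{proof}

\subsection{Bounded Entries}

\begin{lem}[Replacement of One Entry]\label{lem:replace}
Fix $M$, and let $F$ be smooth on $(0,\infty)$ with $F(1)=0$. Then
\[
\sup N\,\big|\E_vF(\nu(e^{\theta^M}))-\E'_vF(\nu(e^{\theta'^M}))\big|\to0,\qquad\sup N\,\E_vF(\nu(e^{\theta^M}))^2\le C_{M,F}.
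\]
\end{lem}

\begin{proof}
The variable $z=\nu(e^{\theta^M})-1$ lies in a fixed compact subset of $(-1,\infty)$, and $N\E_vz^2\le C_M$ by \eqref{eq:moments}. This gives the second bound. For $k\ge1$,
\[
N\E_vz^k=\int N\,\E_v\prod_{j\le k}\big(e^{\theta^M(u_j)}-1\big)\,d\nu^{\otimes k}(u).
\]
By Hypothesis~\ref{hypA} and \eqref{eq:generator}, the integrands for the two models have the same limit along every convergent sequence of parameters. Their difference thus tends to zero uniformly. Finally, write $F(1+z)=F'(1)z+z^2q(z)$ with $q$ continuous, and approximate $q$ uniformly by polynomials.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)}]
Choose $M$ so that Proposition~\ref{prop:trunc} applies to both models. For every edge $e$,
\[
\log Z^M(f)=\log Z^M_{-e}(f)+\log\nu_e(e^{\theta_e^M}).
\]
Here $Z^M_{-e}(f)$ is the partition function without $e$, and $\nu_e$ is the law of $x_e$ under the corresponding Gibbs measure. Both are independent of $Y_e$. Replace the edges of $\fM$ by those of $\fM'$ one at a time. Lemma~\ref{lem:replace} with $F=\log$ gives $\E\log Z^M(f)-\E\log Z'^M(f)=o(N)$.

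The same decomposition shows that the martingale obtained by revealing the $Y_e$ one at a time has increments bounded by $2(M+1)$ and conditional variances at most $C_M/N$. Freedman's inequality \cite{Fre} states that a martingale with increments at most $b$ and total conditional variance at most $V$ deviates by $s$ with probability at most $2\exp(-s^2/(2V+2bs))$. Hence
\[
\pP\big(|\log Z^M(f)-\E\log Z^M(f)|>tN\big)\le2e^{-cN},
\]
and likewise for $\fM'$. We use these bounds for $f$ and for $0$. Together with Proposition~\ref{prop:trunc}, they show that $\cL_N(f)$ and $\cL'_N(f)$ are within $7t$ of $a=\E\cL_N^M(f)$, outside an event of exponentially small probability. Since $|\cL'_N(f)-a|\le L$ always, $|\E\cL_N'(f)-a|\le8t$ for large $N$. As $t$ is arbitrary, (ii) follows.
\end{proof}

\section{Necessity of the Local Limit}\label{sec:converse}

We now prove (iii)$\Rightarrow$(i). The idea is to fix all but a small fraction of the coordinates, so that the free ones behave like independent copies of the scalar problem. Nothing is known in advance about the interactions of $\fM$ between the free coordinates. We use (iii) itself to replace them by those of $\fM'$, which are negligible.

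\begin{lem}[Small Subsystems]\label{lem:small}
Fix $C$ and $\lambda$. Let $n=\lfloor\rho N\rfloor$, and let $\pG'$ be the Gibbs measure of $n$ spins built from $(\pP_N',g_N')$, with signal $(1,\dots,1)$ and prior $\pi_1\otimes\dots\otimes\pi_n$ on $[-C,C]^n$. Then
\[
\epsilon(\rho):=\limsup_{N\to\infty}\ \sup_{\pi_1,\dots,\pi_n}\frac1n\Big|\E\log\pG'\big(e^{\lambda\sum_ix_i}\big)-\sum_{i\le n}\log\pi_i(e^{\lambda x})\Big|
\]
tends to zero as $\rho\to0$.
\end{lem}

\begin{proof}
Otherwise the supremum stays away from zero along increasing sequences $n_k,N_k$ with $n_k/N_k\to0$. Consider the model whose term of index $n_k$ is $(\pP'_{N_k},g'_{N_k})$, and whose other terms have $g=0$. By \eqref{eq:generator} it satisfies Hypothesis~\ref{hypA} with $\Lambda=0$, and it inherits Hypothesis~\ref{hypB}. The implication (i)$\Rightarrow$(iii), with the model $g\equiv0$ as reference, gives a contradiction.
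\end{proof}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)}]
Let $m$ be $\lfloor N/2\rfloor$ or $\lceil N/2\rceil$. Write $\Pi_{N,m}$ for the scalar posterior built from $m$ observations, with parameter $v$ and prior $\nu$.

\emph{Step 1: linear tilts.} We show that for all $R$ and $\lambda$,
\begin{equation}\label{eq:lineartilt}
\sup_{v,\nu}\big|\E\log\Pi_{N,m}(e^{\lambda u})-\E\log\Pi'_{N,m}(e^{\lambda u})\big|\to0.
\end{equation}
Let $n=\lfloor\rho N\rfloor$ with $\rho<1/4$, and split the sites into three groups. The first $n$ sites have signal $1$ and prior $\nu$. The next $m$ sites have signal $v$ and prior $\delta_1$. The others have signal $0$ and prior $\delta_0$. Then $NR_{1,0}=\sum_{i\le n}x_i+mv$.

The observations between the first two groups turn the priors of the first $n$ sites into independent copies $\Pi_1,\dots,\Pi_n$ of $\Pi_{N,m}$. These are independent of the observations inside the first group. Given the $\Pi_i$, the first $n$ spins are distributed as under the Gibbs measure of $\fM$ with prior $\Pi_1\otimes\dots\otimes\Pi_n\otimes\delta_0^{\otimes(N-n)}$. Since (iii) is uniform in the prior, we may replace this Gibbs measure by that of $\fM'$, at a cost $o(N)$. Lemma~\ref{lem:small} then gives
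\[
\big|N\E\cL_N(\lambda NR_{1,0})-\lambda mv-n\,\E\log\Pi_{N,m}(e^{\lambda u})\big|\le\epsilon(\rho)n+o(N).
\]
The same bound holds for $\fM'$. By (iii), the first terms of the two bounds differ by $o(N)$. Divide by $n$, let $N\to\infty$ and then $\rho\to0$. This proves \eqref{eq:lineartilt}.

\emph{Step 2: general tilts.} Let $\tilde\nu=\frac12(\nu+\delta_{R+1})$ and $\ell(h)=\log\tilde\nu(e^{h+\Lambda_{N,m}})$, for $h$ continuous. Apply \eqref{eq:lineartilt} on $[-R-1,R+1]$ to the prior proportional to $e^h\tilde\nu$. It shows that $\E[\ell(h+\lambda u)-\ell(h)]$ is asymptotically the same for the two models, uniformly in $v$ and $\nu$.

For $\lambda\ge0$, let $q_\lambda$ be the posterior mass of $[-R,R]$ when the prior is proportional to $e^{\lambda u}\tilde\nu$. We have $q_\lambda\le e^{-\lambda}\nu(e^{\Lambda_{N,m}})e^{-\Lambda_{N,m}(R+1)}$. For $\fM'$, the bound \eqref{eq:tight} therefore gives
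\begin{equation}\label{eq:q}
\lim_{\lambda\to\infty}\limsup_{N\to\infty}\ \sup_{v,\nu}\E q_\lambda=0 .
\end{equation}
In either model,
\[
\tfrac12q_\lambda\le R+1-\big[\ell(\lambda u+u)-\ell(\lambda u)\big]\le(2R+1)q_\lambda .
\]
The bracket has asymptotically the same expectation in both models, so \eqref{eq:q} holds for $\fM$ too. Now write
\[
\ell(h)-\ell(0)=\big[\ell(h)-\ell(h+\lambda u)\big]+\big[\ell(h+\lambda u)-\ell(\lambda u)\big]+\big[\ell(\lambda u)-\ell(0)\big].
\]
The first and third brackets have asymptotically the same expectations in both models. The second equals $h(R+1)+O(q_\lambda)$, with a constant depending only on $h$. Letting $\lambda\to\infty$, we conclude that $\E[\ell(h)-\ell(0)]$ is asymptotically the same for the two models.

\emph{Step 3: the law of the posterior.} Take any sequences $v_N,\nu_N$. Along a subsequence, the posteriors of $\tilde\nu_N$ in the two models converge in law to random probability measures $\tilde\Pi,\tilde\Pi'$ on $[-R,R]\cup\{R+1\}$. By Step 2,
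\[
\E\log\big(1+s\tilde\Pi(h)\big)=\E\log\big(1+s\tilde\Pi'(h)\big)
\]
for every continuous $h$ and all small $s$. Expanding in $s$ shows that $\tilde\Pi(h)$ and $\tilde\Pi'(h)$ have the same moments. So $\tilde\Pi$ and $\tilde\Pi'$ have the same law. By \eqref{eq:tight}, this law gives positive mass to $[-R,R]$ almost surely, and we may condition on this interval. It follows that, for every weakly continuous function $\Psi$ of a probability measure on $[-R,R]$,
\[
\sup_{v,\nu}\big|\E\Psi(\Pi_{N,m})-\E\Psi(\Pi'_{N,m})\big|\to0 .
\]
Finally, the posterior from $N$ observations is the posterior from either half, with the posterior from the other half as prior. We replace the two halves by observations from $\fM'$, one after the other. This gives the same statement for $\Pi_N^{v,\nu}$, and proves (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:ldp} and Corollary~\ref{cor:classical}}\label{sec:final}

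\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
The overlaps take values in a fixed compact set. Let $\Phi$ be a Lipschitz function on this set. Then $f_N=N\Phi(R_{1,1},R_{1,0})$ is $L$-Lipschitz with $L$ independent of $N$. Condition on the signal and apply Theorem~\ref{thm:class}(ii) with $\fM'=\fM_{\bar\beta}$, once to $\fM$ and once to $\fM_{\bar\beta}$ itself. By the Borel--Cantelli lemma, $\cL_N(f_N)-\cL'_N(f_N)\to0$ almost surely.

The large deviation principle for $\fM_{\bar\beta}$ and Varadhan's lemma give $\cL_N'(f_N)\to\sup(\Phi-I^{FP}_{\bar\beta})$ almost surely. Hence $\cL_N(f_N)$ has the same limit. Almost surely this holds for a countable dense family of $\Phi$, and thus for all continuous $\Phi$. Bryc's inverse of Varadhan's lemma \cite[Theorem 4.4.2]{DZ} gives the large deviation principle.

For the free energy, note that $\fM_{\bar\beta}$ also satisfies \eqref{eq:UI}. Apply Lemma~\ref{lem:replace} with $F=\chi_J\circ\log$, use \eqref{eq:onestep}, and let $M\to\infty$. This gives $\sup N|\E_v\chi_J(\ell)-\E'_v\chi_J(\ell')|\to0$ for every $J$. By \eqref{eq:UI}, $\sup N|\E_v\ell-\E_v'\ell'|\to0$. Replacing the edges one at a time, we obtain $\E\log Z_N-\E\log Z_N'=o(N)$.
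\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
The necessity statements follow from Proposition~\ref{prop:criterion}. For sufficiency we check the two hypotheses. We use that Hypothesis~\ref{hypA} with a Gaussian limit implies
\begin{equation}\label{eq:nojump}
\sup N\pP_v(|\theta(u)|>1)\to0.
\end{equation}

(a) The variable $\Lambda_N^0(v_N)$ is the log-likelihood ratio of $v_N$ against $0$. Le Cam's third lemma \cite[Example 6.7]{vdV} therefore extends Hypothesis~\ref{hypA} from $v_N=0$ to all $v_N\to v$, with limit $(\sqrt IW+Iv)u-Iu^2/2$. Two changes of measure give
\begin{equation}\label{eq:matched}
\E_v\big[1\wedge\nu(e^\theta\1_{\theta>1})\big]\le\pP_v(\theta(v)>1)+e\sup_u\pP_u(\theta(u)>1).
\end{equation}
So Hypothesis~\ref{hypB} follows from \eqref{eq:nojump}. Differentiability in quadratic mean implies local asymptotic normality by \cite[Theorem 7.2]{vdV}.

(b) Since $\theta$ is concave and $\theta(0)=0$, we have $\theta(u)\le\max(|\theta(R)|,|\theta(-R)|)$ for $|u|\le R$. So Hypothesis~\ref{hypB} follows from \eqref{eq:nojump}.

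(c) The first two assumptions give $\E\dot g=0$. Computing the mean and the variance of the remainder, we find that under $v=0$, for $u_N\to u$,
\[
\Lambda_N(u_N)=\frac u{\sqrt N}\sum_{k\le N}\dot g(Y_k)+\frac{\bc}2u^2+o_{\pP}(1).
\]
By \cite[Theorem 7.2]{vdV}, the law of the sample under $v_N\to v$ is contiguous to its law under $0$, so the expansion remains valid. By the third lemma, $N^{-1/2}\sum_k\dot g(Y_k)$ then converges to a Gaussian with mean $\bb v$ and variance $\beta^2$. This is Hypothesis~\ref{hypA}.

The last assumption provides measurable sets $T_N$, outside which $\sup_{|u|\le R}\theta(u)\le1$, such that $N\pP_{v=0}(T_N)\to0$. By contiguity, with probability tending to one no $Y_k$ lies in $T_N$ under $v_N$. Thus $N\pP_{v_N}(T_N)\to0$, which gives Hypothesis~\ref{hypB}.
\end{proof}

\begin{rem}[Vanishing Densities]\label{rem:zero}
In the Bayes-optimal case, the large deviation principle holds for every fixed channel with jointly measurable densities $p$ that is differentiable in quadratic mean, even if $p$ vanishes or is unbounded. To see this, let $g_N(y,u)$ be $\log(p(y\mid u/\sqrt N)/p(y\mid0))$ if $p(y\mid0)>0$, and $\log p(y\mid u/\sqrt N)$ otherwise. Clip it to $[-K_N',K_N]$, with $K_N,K_N'\ge2$. Local asymptotic normality and contiguity show that, for each $u$, the event that $p(Y\mid0)=0$ or that the clipping acts has probability $o(1/N)$, uniformly in $u$ and $v$. So Hypothesis~\ref{hypA} is unaffected. The bound \eqref{eq:matched} also remains valid, up to $o(1/N)$. Hence Theorem~\ref{thm:ldp} applies for any choice of $K_N,K_N'$.

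The true evidence lies in $(0,\infty)$ almost surely. For fixed $N$, bounded and then monotone convergence show that the clipped posterior tends to the true one in total variation as $K_N'\to\infty$ and then $K_N\to\infty$. Choose these levels so that the distance is at most $e^{-N^2}$ with probability at least $1-N^{-2}$. Then the two posteriors satisfy the same almost sure large deviation principle.
\end{rem}

\begin{thebibliography}{99}

\bibitem{vdB} J. van den Berg, \emph{A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet}, Comm. Math. Phys. \textbf{152} (1993), 161--166.

\bibitem{CH} P. Carmona and Y. Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006), 215--222.

\bibitem{Cha} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.

\bibitem{CI} H.-B. Chen and V. Issa, \emph{Parisi formula and large deviations for mean-field spin glasses with Mattis interactions}, arXiv:2603.12033.

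\bibitem{CKS} W.-K. Chen, H. Kim and A. Sen, \emph{Some rigorous results on the L\'evy spin glass model}, arXiv:2303.06084.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{DAM} Y. Deshpande, E. Abbe and A. Montanari, \emph{Asymptotic mutual information for the balanced binary stochastic block model}, Inf. Inference \textbf{6} (2017), 125--170.

\bibitem{Fre} D. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem{GW} B. G\"artner and E. Welzl, \emph{A simple sampling lemma: analysis and applications in geometric optimization}, Discrete Comput. Geom. \textbf{25} (2001), 569--590.

\bibitem{GJK} C. Grant, A. Jagannath and J. Ko, \emph{Pseudo-maximum likelihood theory for high-dimensional rank one inference}, arXiv:2503.01708.

\bibitem{GKKZ} A. Guionnet, J. Ko, F. Krzakala and L. Zdeborov\'a, \emph{Estimating rank-one matrices with mismatched prior and noise: universality and large deviations}, Comm. Math. Phys. \textbf{406} (2025); arXiv:2306.09283.

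\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii, \emph{Statistical estimation: asymptotic theory}, Springer, 1981.

\bibitem{JL} A. Jagannath and P. Lopatto, \emph{Existence of the free energy for heavy-tailed spin glasses}, arXiv:2211.09879.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem{KP} J. Kim and D. Pollard, \emph{Cube root asymptotics}, Ann. Statist. \textbf{18} (1990), 191--219.

\bibitem{KXZ} F. Krzakala, J. Xu and L. Zdeborov\'a, \emph{Mutual information in rank-one matrix estimation}, arXiv:1603.08447.

\bibitem{LM} M. Lelarge and L. Miolane, \emph{Fundamental limits of symmetric low-rank matrix estimation}, Probab. Theory Related Fields \textbf{173} (2019), 859--929.

\bibitem{LKZ} T. Lesieur, F. Krzakala and L. Zdeborov\'a, \emph{MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel}, arXiv:1507.03857.

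\bibitem{SV} S. Starr and B. Vermesi, \emph{Some observations for mean-field spin glass models}, arXiv:0707.0031.

\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic statistics}, Cambridge University Press, 1998.

\bibitem{ZR1} W. Zou and G. Reeves, \emph{Free energy universality in tensor estimation via generic chaining}, arXiv:2605.30636.

\bibitem{ZR2} W. Zou and G. Reeves, \emph{Gaussian comparison theorems for high-dimensional posterior inference}, arXiv:2609.15791.

\end{thebibliography}

\end{document}
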